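\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\DeclareMathOperator*{\limit}{\mathsf{lim}}
\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}\newcommand{\cP}{\mathcal P}
\newcommand{\DD}{\mathbb D}\newcommand{\FF}{\mathbb F}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\Sph}{\mathbb S}
\newcommand{\uno}{\mathbf 1}\newcommand{\bB}{\mathbf B}\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}\newcommand{\sC}{\mathsf C}\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}\newcommand{\sR}{\mathsf R}\newcommand{\op}{\mathsf{op}}
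\newcommand{\bBar}{\mathsf{Bar}\,}\newcommand{\Map}{\mathsf{Map}}\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Top}{\mathsf{Top}}\newcommand{\Sym}{\mathsf{Sym}\,}\newcommand{\Spf}{\mathsf{Spf}\,}
\newcommand{\gr}{\mathsf{gr}}\newcommand{\fil}{\mathsf{fil}}\newcommand{\conf}{\mathsf{Conf}}
\newcommand{\Cell}{\mathsf{Cell}}\newcommand{\Artin}{\mathsf{Artin}}
\newcommand{\Disk}{\mathsf{Disk}}\newcommand{\Mfld}{\mathsf{Mfld}}

\begin{document}
\title{Poincar\'e/Koszul duality for topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Poincar\'e/Koszul duality for compact topological cobordisms, with any tangential structure and any augmented disk algebra in a stable setting. We deduce the formal moduli form of the duality, due to Ayala \& Francis for smooth manifolds over a field, over every connective ring spectrum. Over a field, that form holds for all algebras exactly when the structure group has finite-dimensional homology. For $\Top(n)$, it holds over all fields exactly when $n\leq 3$.
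\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

How much of Poincar\'e/Koszul duality depends on smoothness, and how much on the ground field?

We first recall the duality. Let $M$ be a compact $n$-manifold with partitioned boundary $\partial_\sL\sqcup\partial_\sR$. Write $M_\ast$ for $M$ taken relative to $\partial_\sL$, and $M_\ast^\neg$ for $M$ taken relative to $\partial_\sR$. An augmented $n$-disk algebra $A$ over a field has a Koszul dual $\DD A$. It also has a Maurer--Cartan functor $\MC_A(R)=\Map(\DD R,A)$, defined on Artin $n$-disk algebras. For $M$ smooth, Ayala \& Francis prove in \cite{AF19} that
\begin{equation}\label{PK}
\Bigl(\int_{M_\ast}A\Bigr)^\vee~\simeq~\int_{M_\ast^\neg}\MC_A~.
\end{equation}
They name two obstacles to a topological version. Their argument rests on the stratified geometry of the Ran space of a smooth manifold, and their Koszul duality uses that $\mathsf O(n)$ has finite-dimensional homology. They expect (\ref{PK}) to be false in general for topological manifolds.

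We show that the first obstacle can be avoided and that the second is exactly what limits (\ref{PK}). We begin with a form of the duality which is subject to neither. Filter $A$ by placing the unit in weight $0$ and all of $A$ in weight $1$. The $n$-fold bar construction of this filtered algebra is a filtered coalgebra $\bB A$. Its factorization cohomology is then a filtered object, whose $w$th stage we denote by a subscript.

\begin{mainthm}\label{A}
Let $\cV$ be a presentably symmetric monoidal stable $\infty$-category, and let $B\to\mathsf B\Top(n)$ be any tangential structure. For every compact $B$-framed topological cobordism $M$ and every augmented $B$-framed disk algebra $A$ in $\cV$, there is an equivalence, natural in $A$,
\[
\int_{M_\ast}A~\simeq~\colim_w\Bigl(\int^{M_\ast^\neg}\bB A\Bigr)_w~.
\]
\end{mainthm}

There is no connectivity, finiteness or completeness hypothesis on $A$. The filtration cannot be dropped: the unfiltered bar construction of $\Bbbk\times\Bbbk$ is $\Bbbk$. From Theorem \ref{A} we deduce the following extension of (\ref{PK}).

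\begin{mainthm}\label{B}
Let $\Bbbk$ be a connective $\mathcal E_\infty$-ring. Let $B$ be connected, with $\sC_\ast(\Omega B;\Bbbk)$ a perfect $\Bbbk$-module. Then {\rm(\ref{PK})} holds for every compact $B$-framed topological cobordism and every augmented $B$-framed disk algebra over $\Bbbk$.
\end{mainthm}

The theorem of Ayala \& Francis is the case where $B=\mathsf{BO}(n)$ and $\Bbbk$ is a field. Theorem \ref{B} also covers $\ZZ$ and the sphere spectrum, and any compact Lie group acting on $\RR^n$ by homeomorphisms. When $\Bbbk$ has finitely many nonzero homotopy groups, $\MC_A$ is the functor above. In general, Koszul biduality fails, and we define $\MC_A$ by a colimit formula which recovers that functor in the truncated case (Definition \ref{def.MC}).

Over a field, the hypothesis on $B$ is necessary.

\begin{mainthm}\label{C}
Let $\Bbbk$ be a field and let $B$ be connected.
\begin{enumerate}
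\item For a given $A$, the canonical map from the left side of {\rm(\ref{PK})} to the right side is an equivalence for all $M$ if and only if the augmentation ideal of $A$ is the colimit of the finite-dimensional local systems on $B$ mapping to it. This holds if the homology of $A$ is bounded above and finite-dimensional in each degree.
\item The equivalence {\rm(\ref{PK})} holds for all $A$ and $M$ if and only if $\sH_\ast(\Omega B;\Bbbk)$ is finite-dimensional. Otherwise there is an $A$ for which the two sides are inequivalent on the $n$-torus.
\item Let $B=\mathsf B\Top(n)$. If $n\leq3$, then {\rm(\ref{PK})} always holds. It fails for some $A$ over every field if $n\geq6$, and over every field of characteristic zero if $n\geq 4$.
\end{enumerate}
\end{mainthm}

We now discuss earlier work. For smooth manifolds, Theorem \ref{A} can be extracted from the comparison of Goodwillie and cardinality towers in \cite[\S2]{AF19}. Matsuoka \cite{Mat} proves a related duality on smooth manifolds, for algebras that are complete for a filtration. Amabel \cite{Am} treats connected algebras over general operads, and Malin \cite{Ma1} proves Koszul self-duality for framed smooth manifolds. Retaining the length filtration on a bar construction is a classical device in the theory of conilpotent coalgebras; see \cite{Hi}. Our use of cell algebras follows Lurie \cite{DAGX} and \cite[\S3]{AF19}.

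Our proof uses neither Ran spaces nor handle decompositions. An induction on weight shows that the failure of duality is a linear functor of the generators, so that it is detected by linearization in the sense of Goodwillie. This leaves only ordinary Poincar\'e duality to check.

\begin{remark*}
We use Lurie's bar construction. Its agreement with the one in \cite{AF19} was left open there; see also \cite{Ma2}. We prove it in Proposition \ref{compare}.
\end{remark*}

\begin{remark*}
We do not extend the functoriality in zero-pointed embeddings of \cite{AF19} to topological manifolds. In Theorem \ref{C}(3), we do not decide the cases $n=4,5$ in positive characteristic. By part (2), these are the question of whether $\sH_\ast(\Top(n);\FF_p)$ is finite-dimensional.
\end{remark*}

In \textbf{Section 1}, we construct the duality map for topological cobordisms. In \textbf{Section 2}, we show that it is an equivalence for positively filtered algebras, which gives Theorem \ref{A}. In \textbf{Section 3}, we compute the factorization homology of an arbitrary Maurer--Cartan functor and prove Theorem \ref{B}. In \textbf{Section 4}, we work over a field and prove Theorem \ref{C}.

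\subsection*{Terminology}
Categories are $\infty$-categories, degrees are homological, and $n\geq1$. The letter $\cV$ denotes a presentable stable symmetric monoidal category whose tensor product preserves colimits in each variable. We write $\cV_\ast$ for the symmetric monoidal category of augmented objects $X=\uno\oplus\ov X$; its unit is a zero object. We write $X^\vee$ for the linear dual and $\hom$ for mapping spectra. A \emph{finite extension} of certain objects is an object with a finite filtration whose quotients are among them.

\section{Reduced factorization homology and the duality map}

\subsection{Disk algebras and cobordisms}\label{sec.disks}

Fix $B\to\mathsf B\Top(n)$. Let $\Mfld^B$ be the symmetric monoidal category of $B$-framed topological $n$-manifolds and embeddings. Let $\Disk^B$ be its full subcategory of finite disjoint unions of Euclidean spaces.

An \emph{algebra} in $\cV$ will mean a symmetric monoidal functor $A\colon\Disk^B\to\cV_\ast$, so algebras are always augmented. Equivalently, $A$ is a family of augmented $\mathcal E_n$-algebras $A_b$, twisted by the Euclidean bundle over $B$ \cite[\S5.4.2]{HA}. The augmentation ideals form a local system $\ov A$ on $B$, and we write $\FF$ for the left adjoint of $A\mapsto\ov A$. A \emph{coalgebra} is a symmetric monoidal functor $\Disk^B\to\cV_\ast^{\op}$.

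We use the following standard facts; see \cite{AF15} and \cite[\S5.5]{HA}. Factorization homology $\int_NA$ is a sifted colimit of values of $A$, and it is symmetric monoidal in both $N$ and $A$. If $A$ comes from a local system of commutative algebras, then $\int_NA$ is the colimit of that local system over $N$, formed among commutative algebras.

A \emph{cobordism} is a compact topological manifold $M$ with $\partial M=\partial_\sL\sqcup\partial_\sR$ and a $B$-framing of its interior $M^\circ$. Choose open collars $K_\sL,K_\sR\subset M^\circ$ with disjoint closures. They are associative algebras in $\Mfld^B$, and $M^\circ$ is a bimodule over them.

\begin{definition}
The reduced factorization homologies of $M$ are
\[
\int_{M_\ast}A:=\uno\underset{\int_{K_\sL}A}\ot\int_{M^\circ}A
\qquad\text{and}\qquad
\int_{M^\neg_\ast}A:=\int_{M^\circ}A\underset{\int_{K_\sR}A}\ot\uno~.
\]
\end{definition}

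For smooth $M$, these agree with those of \cite{AF21} by $\ot$-excision. We write $N_\ast$ for either $M_\ast$ or $M_\ast^\neg$.

Let $\cD$ be the variant of $\Disk^B$ in which a morphism may discard components. It is the free symmetric monoidal category on an augmented algebra $\mathbb A$. Thus algebras extend to functors on $\cD$, and coalgebras to functors on $\cD^{\op}$. Form $\int_{N_\ast}\mathbb A$ among presheaves of spaces on $\cD$, with Day convolution, and let $\cD(N_\ast)$ be its category of elements. Then $\int_{N_\ast}A\simeq\colim_{\cD(N_\ast)}A$. The \emph{factorization cohomology} of a coalgebra $C$ is
\[
\int^{N_\ast}C:=\limit_{\cD(N_\ast)^{\op}}C~.
\]
The presheaf $\int_{N_\ast}\mathbb A$ is built from representables by sifted colimits. So the colimit above is an iterated sifted colimit, and the limit is an iterated cosifted limit.

\subsection{Pairings}\label{sec.pair}

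Let $h\colon\cD^{\op}\times\cD^{\op}\to\mathsf{Spaces}$ be lax symmetric monoidal, with $h(U,\emptyset)$ and $h(\emptyset,U)$ contractible for all $U$. It is a commutative algebra among presheaves on $\cD\times\cD$. That category contains two tautological algebras, $\mathbb A$ and $\mathbb A'$. A \emph{pairing} with values in $h$ is a map of unital $\Disk^B$-algebras $t\colon\mathbb A\ot\mathbb A'\to h$. By the contractibility assumption, the restrictions of $t$ to $\mathbb A$ and to $\mathbb A'$ factor uniquely through their augmentations.

After extending scalars to $h$, the map $t$ is an augmentation. So it induces a map
\[
\int_{M^\circ}\mathbb A\ot\int_{M^\circ}\mathbb A'\longrightarrow h
\]
of bimodules over $\int_{K_\sL}\mathbb A$ and $\int_{K_\sR}\mathbb A'$. These act on $h$ through their augmentations. We therefore obtain a map $\int_{M_\ast}\mathbb A\ot\int_{M_\ast^\neg}\mathbb A'\to h$, that is, a point of the limit of $h$ over $\cD(M_\ast)^{\op}\times\cD(M_\ast^\neg)^{\op}$. This construction is natural in $h$. It is symmetric under exchanging the two variables together with the two parts of the boundary. We use two cases.

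\begin{enumerate}
\item[(a)] Let $h(U,U')=\Map_{\cV_\ast}(A(U),C(U'))$ for an algebra $A$ and a coalgebra $C$. A pairing is a lift of $(A,C)$ to an algebra in the twisted arrow category of $\cV_\ast$. It gives a map $\int_{M_\ast}A\to\int^{M_\ast^\neg}C$.
\item[(b)] Let $h(U,U')=\Map_{\cV_\ast}(A(U),R(U')^\vee)$ for algebras $A$ and $R$. A pairing is an augmentation of $A\ot R$ extending those of $A$ and $R$. It gives a map $\int_{M_\ast}A\ot\int_{M_\ast^\neg}R\to\uno$.
\end{enumerate}

\subsection{Bar constructions}\label{sec.bar}

We recall three results from \cite[\S5.2.3, \S5.2.5]{HA}. They are stated there for $\mathcal E_n$-algebras. Universal objects assemble uniquely in families, so they hold for any $B$.

\begin{enumerate}
\item[(B1)] There is a coalgebra $\bBar A$ with a universal pairing: pairings of $A$ with $C$ correspond to coalgebra maps $\bBar A\to C$. Its stalks are the $n$-fold iterated bar constructions of the $A_b$. Symmetric monoidal functors which preserve geometric realizations preserve universal pairings.
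\item[(B2)] The stalks of $\bBar\FF V$ are $\uno\oplus\Sigma^nV_b$.
\item[(B3)] Put $\DD A:=(\bBar A)^\vee$. Pairings of $A$ with an algebra $R$ correspond to algebra maps $R\to\DD A$, the universal one being induced from (B1). In particular $\Map(R,\DD A)\simeq\Map(A,\DD R)$, and $\DD$ carries colimits to limits.
\end{enumerate}

\begin{definition}
The \emph{Poincar\'e/Koszul duality map}
\[
\delta_A\colon\int_{M_\ast}A\longrightarrow\int^{M_\ast^\neg}\bBar A
\]
is the map given by the universal pairing.
\end{definition}

Let $\Phi$ be a symmetric monoidal functor preserving sifted colimits. By (B1) and naturality in $h$, the map $\delta_{\Phi A}$ is $\Phi\delta_A$ followed by the canonical map
\begin{equation}\label{nat}
\Phi\int^{M_\ast^\neg}\bBar A\longrightarrow\int^{M_\ast^\neg}\Phi\,\bBar A~.
\end{equation}
Taking $\Phi$ to be a sifted colimit functor or the tensor product in (B1) shows that $\bBar$ commutes with both.

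\section{Filtrations}

Let $\cV^{\fil}$ and $\cV^{\gr}$ be the categories of increasingly filtered and of graded objects, indexed by weights $w\geq0$, with Day convolution. We write $X(w)$ for $X$ placed in weight $w$. The functors $|X|=\colim_wX_w$ and $\gr$ are symmetric monoidal and preserve colimits. The functor $\gr$ also preserves limits and is conservative. An augmented object is \emph{positive} if $\ov X_0=0$. By (B1), bar constructions of positive algebras are positive.

On positive objects, $|-|$ has the right adjoint $X\mapsto X^{\fil}=(\uno\to X=X=\cdots)$, which is therefore lax symmetric monoidal. For an algebra $A$ we obtain a positive filtered algebra $A^{\fil}$ with $|A^{\fil}|\simeq A$. Put $\bB A:=\bBar(A^{\fil})$.

Write $\cV^\oplus$ for $\cV$ with the monoidal structure $\oplus$. Algebras and coalgebras in $\cV^\oplus$ are just local systems. In the quotient of $\cV^{\gr}$ by the weights above $w\geq1$, the augmented objects $\uno\oplus X(w)$ form a copy of $\cV^\oplus$. Taking $w=1$, a positive algebra concentrated in weights $0$ and $1$ is determined by its local system. In particular, $\gr A^{\fil}$ is the local system of square-zero \emph{commutative} algebras $\uno\oplus\ov A(1)$.

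\subsection{Main result}

We state the main result of this section and deduce it from the subsections that follow.

\begin{theorem}\label{filtered}
The map $\delta_F$ is an equivalence for every positive algebra $F$ in $\cV^{\fil}$.
\end{theorem}

\begin{proof}
First let $F=A^{\fil}$. For $\Phi=\gr$, the map (\ref{nat}) is an equivalence, so $\gr\,\delta_F\simeq\delta_{\gr F}$. This is an equivalence by Proposition \ref{comm}, because $\gr F$ is commutative. Hence so is $\delta_F$.

For general $F$, apply the first case with $\cV^{\fil}$ in place of $\cV$. It shows that $\delta_{F^{\fil}}$ is an equivalence of doubly filtered objects. Let $\Phi$ be the colimit along the new filtration. The coalgebra $\bBar(F^{\fil})$ is positive for the old filtration, so (\ref{nat}) is an equivalence by Lemma \ref{card}(3). Thus $\delta_F\simeq\Phi\delta_{F^{\fil}}$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
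Take $F=A^{\fil}$ and apply $|-|$ to $\delta_F$.
\end{proof}

\subsection{Support for Theorem \ref{filtered} (cardinality)}

\begin{lemma}\label{card}
For each $N_\ast$ there are numbers $c(i)$, tending to infinity, with the following properties.
\begin{enumerate}
\item For an algebra $R$, the object $\int_{N_\ast}R$ is the colimit of a sequence $\uno=\tau^0R\to\tau^1R\to\cdots$. The $i$th cofiber is a finite extension of objects $\Sigma^q(\ov R_{b_1}\ot\cdots\ot\ov R_{b_i})$ with $q\geq c(i)$.
\item For a coalgebra $C$, the object $\int^{N_\ast}C$ is the limit of a tower $\cdots\to\tau_1C\to\tau_0C=\uno$. The $i$th fiber is a finite extension of objects $\Sigma^{-q}(\ov C_{b_1}\ot\cdots\ot\ov C_{b_i})$ with $q\geq c(i)$.
\item If $C$ is a positive graded or filtered coalgebra, the limit $(\int^{N_\ast}C)_w=\limit_U C(U)_w$ is preserved by every exact functor.
\end{enumerate}
The filtrations in {\rm(1)} and {\rm(2)} are natural, and their finite stages commute with exact symmetric monoidal functors. If $R$ has dualizable stalks, then $\tau_i(R^\vee)\simeq(\tau^iR)^\vee$.
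\end{lemma}

\begin{proof}
Put $\tau^iR=(\int_{N_\ast}R^{\fil})_i$. The associated graded is $\int_{N_\ast}(\uno\oplus\ov R(1))$.

Compact topological manifolds have finite homotopy type \cite{KS}. So we may model $M$, with the relevant part of its boundary, by a pair $(K,K')$ of finite simplicial sets. Since $\uno\oplus\ov R(1)$ is commutative, its reduced factorization homology is the realization of
\[
[q]\longmapsto\bigotimes_{\sigma\in K_q\smallsetminus K'_q}\bigl(\uno\oplus\ov R_\sigma(1)\bigr)~.
\]
In weight $i$, this is the sum of the objects $\bigotimes_{\sigma\in S}\ov R_\sigma$ over the $i$-element subsets $S\subset K_q\smallsetminus K'_q$. Degeneracies are inclusions of summands. So the $q$th quotient of the skeletal filtration is $\Sigma^q$ of the sum over those $S$ which lie in the image of no single degeneracy map. Such an $S$ exists only if $q\leq i\dim K$ and $K_q$ has at least $i$ elements. Let $c(i)$ be the least $q$ satisfying the latter condition, or $\infty$ if there is none. This proves (1).

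For (2), pass to a larger universe, in which $\mathsf{Pro}(\cV)^{\op}$ is stable and presentably symmetric monoidal. Regard $C$ as an algebra there and apply (1). The finite stages are constant pro-objects, which we call $\tau_iC$. The limit of $C$ over $\cD(N_\ast)^{\op}$, formed in $\mathsf{Pro}(\cV)$, is then the pro-object $\{\tau_iC\}$. Mapping objects of $\cV$ into it proves (2).

For (3), the fibers with $i>w$ vanish in weight $w$. So the limit of $U\mapsto C(U)_w$, formed in $\mathsf{Pro}(\cV)$, is constant. An exact functor extends to a limit-preserving functor of pro-categories, which proves (3).

The last assertions follow from the construction, since each finite stage is a finite extension as described.
\end{proof}

Apply (3) to the colimit functor $\mathsf{Fun}(J,\cV)\to\cV$ for $J$ sifted, and to the functors $X\ot-$. We find that $\int^{N_\ast}$ commutes with sifted colimits and with tensor products of positive graded coalgebras; for tensor products we also use cosiftedness. By (\ref{nat}), on positive graded algebras,
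\begin{equation}\label{mult}
\delta\text{ commutes with sifted colimits,}\qquad\text{and}\qquad\delta_{A\ot A'}\simeq\delta_A\ot\delta_{A'}~.
\end{equation}

\subsection{Support for Theorem \ref{filtered} (linear duality)}

\begin{lemma}\label{linear}
The map $\delta_V$ is an equivalence for every algebra $V$ in $\cV^\oplus$.
\end{lemma}

\begin{proof}
In $\cV^\oplus$ we have $\int_{M_\ast}V=\sC_\ast(M,\partial_\sL;V)$ and $\int^{M_\ast^\neg}W=\sC^\ast(M,\partial_\sR;W)$. Let $t$ be any pairing of $V$ with $W$, and let $H$ be the local system of spectra $\hom(V_x,W_y)$ on $B\times B$.

For a manifold $N$ without boundary, $t$ induces a map $\sC_\ast(N;V)\to\sC^\ast(N;W)$. This is a cocycle $t_N$ on $N\times N$ with coefficients in $H$. It is natural for embeddings, and $t_{O\sqcup O'}=t_O\oplus t_{O'}$. Hence $t_N$ has a nullhomotopy on $O\times O'$, naturally in the pair of disjoint open sets $O,O'\subset N$. These products form an open cover of $\conf_2(N)$ which is closed under finite intersections. So $t_N$ lifts to a relative cocycle
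\[
\theta\in\Omega^\infty\sC^\ast\bigl(N\times N,\conf_2(N);H\bigr)~,
\]
compatibly with restriction to open subsets. By excision, $\theta$ is a map of local systems $S^\tau\ot V\to W$, where $S^\tau$ is the tangent spherical fibration. We call it the Thom class of $t$.

Put $M_\sL=M^\circ\smallsetminus\ov{K_\sR}$ and $M_\sR=M^\circ\smallsetminus\ov{K_\sL}$. The relative tensor products in \S\ref{sec.disks} are here mapping cones. The construction of \S\ref{sec.pair} extends $t_{M^\circ}$ over these cones using its nullhomotopies on $K_\sL\times M_\sR$ and $M_\sL\times K_\sR$, together with their compatibility on $K_\sL\times K_\sR$. So the map it produces is the restriction of $\theta$ along the inclusion of pairs
\[
(M_\sL,K_\sL)\times(M_\sR,K_\sR)\longrightarrow\bigl(M^\circ\times M^\circ,\conf_2(M^\circ)\bigr)~.
\]
In other words, it is the Poincar\'e--Lefschetz duality map
\[
\sC_\ast(M,\partial_\sL;V)\longrightarrow\sC^\ast(M,\partial_\sR;S^\tau\ot V)
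\]
followed by $\theta$. For local systems of spectra, the displayed map is an equivalence by Atiyah duality. Both sides preserve colimits in $V$ and commute with tensoring by objects of $\cV$, so it is an equivalence in general.

It remains to show that $\theta$ is an equivalence for the universal pairing. This can be checked on stalks, so we take $B=\ast$ and $N=\RR^n$. By (B1), applied to the functor $-\ot V$ from spectra to $\cV$, we may take $V=\Sph$. Then $\theta$ is a map $\Sph^n\to\bBar\Sph\simeq\Sph^n$.

Consider the maps $U_+\to U^+$ to one-point compactifications. They respect disjoint unions, and for an embedding $U\to U'$ the composite $U_+\to U'_+\to (U')^+\to U^+$ is the given map. Their suspension spectra therefore form a pairing of $\Sph$ with $\Sph^n$. Its Thom class is the collapse of $\RR^n$, relative to the complement of a ball, onto the one-point compactification of that ball. This is an equivalence. It factors through the universal Thom class, which therefore has degree $\pm1$.
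\end{proof}

\subsection{Support for Theorem \ref{filtered} (commutative coefficients)}

\begin{prop}\label{comm}
The map $\delta_A$ is an equivalence if $A$ comes from a local system of positive commutative algebras in $\cV^{\gr}$.
\end{prop}

\begin{proof}
Let $e_w(A)$ be the weight $w$ part of the cofiber of $\delta_A$, regarded as a functor on such local systems. We show by induction on $w$ that $e_w=0$. In weight $0$, the map $\delta_A$ is the identity of $\uno$.

Let $w\geq1$, and suppose $e_j=0$ for $j<w$. By (\ref{mult}), the weight $w$ part of $\delta_{A\ot A'}$ is $\bigoplus_j(\delta_A)_j\ot(\delta_{A'})_{w-j}$. The terms with $0<j<w$ are equivalences. Hence the canonical map
\[
e_w(A)\oplus e_w(A')\longrightarrow e_w(A\ot A')
\]
is an equivalence. The tensor product is the coproduct of commutative algebras, and $e_w$ also preserves sifted colimits. So $e_w$ preserves all colimits.

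It therefore suffices to treat the free commutative algebras $\Sym X(j)$, for $X$ a local system in $\cV$ and $j\geq1$. The functor $G(X)=e_w(\Sym X(j))$ preserves colimits, so it is exact.

Suppose $j\geq w$, and pass to the quotient by the weights above $w$. This quotient functor preserves limits and colimits. If $j>w$, the algebra becomes $\uno$. If $j=w$, it becomes the algebra $X$ in the copy of $\cV^\oplus$ described above. So $G=0$, by Lemma \ref{linear}.

Suppose $j<w$. Call a reduced functor $T$ \emph{nonlinear} if its linearization $\colim_m\Sigma^{-m}T(\Sigma^mX)$ vanishes. Nonlinear functors are closed under colimits, shifts and retracts. The functor $X\mapsto X_{b_1}\ot\cdots\ot X_{b_r}$ is nonlinear for $r\geq2$, because the diagonal $S^1\to S^r$ is null.

The weight $w$ part of a tensor product of stalks of $\Sym X(j)$ is either zero or a colimit of such functors with $r=w/j\geq2$. So it is nonlinear. The same then holds for $\int_{M_\ast}\Sym X(j)$, and for any tensor product of stalks of $\bBar\Sym X(j)$, since these are colimits of such tensor products. By Lemma \ref{card}(2), the weight $w$ part of $\int^{M_\ast^\neg}\bBar\Sym X(j)$ is nonlinear too. Thus $G$ is nonlinear. An exact functor equals its linearization, so $G=0$.
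\end{proof}

\subsection{Comparing bar constructions}

\begin{prop}\label{compare}
For $B=\mathsf{BO}(n)$, the coalgebra $\bBar A$ is naturally equivalent to the coalgebra $U\mapsto\int_{U^+}A$ of \cite{AF19}.
\end{prop}

\begin{proof}
The maps $U_+\to U^+$ used in Lemma \ref{linear} are zero-pointed embeddings. Applying the symmetric monoidal functor $\int_{-}A$ of \cite{AF21} gives a pairing of $A$ with this coalgebra. By (B1), we obtain a natural coalgebra map to it from $\bBar A$.

Both sides preserve sifted colimits, so we may take $A=\FF V$, which we grade by placing $V$ in weight $1$. Both sides are then concentrated in weights $0$ and $1$, by (B2) and \cite[\S2.4]{AF19}. In weight $1$, on each stalk, we are comparing the two pairings at the end of the proof of Lemma \ref{linear}, tensored with $V_b$. Both have invertible Thom class, so the map between them is an equivalence.
\end{proof}

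\section{Formal moduli over a connective ring}

In this section $B$ is connected, $\Bbbk$ is a connective $\mathcal E_\infty$-ring, and $\cV=\mathsf{Mod}_\Bbbk$. We call $\Bbbk$ \emph{truncated} if it has finitely many nonzero homotopy groups. Let $\cP$ be the category of local systems on $B$ with perfect stalks.

\subsection{Artin algebras and cell algebras}

Let $\Artin$ be the smallest full subcategory of algebras which contains $\Bbbk$ and is closed under pullbacks $R\times_{\Bbbk\oplus P[1]}\Bbbk$. Here $P\in\cP$ is connective, and $\Bbbk\oplus P[1]$ is the square-zero algebra. Over a field these are the connective algebras with finite-dimensional stalks and with $\pi_0\ov R$ nilpotent, as in \cite{AF19}; compare \cite[\S4.5]{DAGX}.

A \emph{moduli functor} is a functor $X\colon\Artin\to\mathsf{Spaces}$, and $\Spf R$ is the one corepresented by $R$. Following \cite{AF19}, put
\[
\int_{N_\ast}X:=\limit_{\Spf R\to X}\int_{N_\ast}R~.
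\]
This carries colimits of moduli functors to limits, and $\int_{N_\ast}\Spf R\simeq\int_{N_\ast}R$.

\begin{definition}
An object $V\in\cP$ is a \emph{cell} if $V_b^\vee[-n]$ is connective. Write $V\langle w\rangle$ for the filtered object which is $V$ in weights $\geq w$ and zero below. Let $F_\bullet$ be a positive filtered algebra and let $w\geq1$. To \emph{attach} $V$ along a map $V[-1]\to\ov F_{w-1}$ is to form the pushout of
\[
\Bbbk\longleftarrow\FF\bigl(V[-1]\langle w\rangle\bigr)\longrightarrow F_\bullet~.
\]
Let $\Cell$ be the full subcategory of algebras $F=|F_\bullet|$ with $F_\bullet$ obtained from $\Bbbk$ by finitely many such attachments.
\end{definition}

The category $\Cell$ is closed under finite coproducts and contains $\FF V$ for each cell $V$. Attaching maps lower the weight, so
\begin{equation}\label{grfree}
\gr F_\bullet\simeq\FF\Bigl(\bigoplus_jV_j(w_j)\Bigr)~,
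\end{equation}
where the $V_j$ are the cells of $F$.

By (B2), the graded coalgebra $\bBar\FF(V(1))$ is concentrated in weights $0$ and $1$. Its weight $1$ part is the bar construction in $\cV^\oplus$, which is an autoequivalence of local systems given on stalks by $\Sigma^n$. Hence $\DD\FF V$ is a square-zero algebra $\Bbbk\oplus P$, and $V\mapsto P$ is an anti-equivalence from cells to connective objects of $\cP$. Since $\DD$ carries pushouts to pullbacks, it carries $\Cell$ into $\Artin$.

\begin{definition}\label{def.MC}
For an algebra $A$, put
\[
\MC_A:=\colim_{F\in\Cell_{/A}}\Spf\DD F\qquad\text{and}\qquad\Gamma A:=\colim_{F\in\Cell_{/A}}F~.
\]
\end{definition}

The category $\Cell_{/A}$ has finite coproducts, so it is sifted.

\subsection{Main result}

\begin{theorem}\label{moduli}
Let $A$ be any algebra.
\begin{enumerate}
\item There is a natural equivalence $\int_{M_\ast^\neg}\MC_A\simeq\bigl(\int_{M_\ast}\Gamma A\bigr)^\vee$.
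\item If $\sC_\ast(\Omega B;\Bbbk)$ is perfect, then $\Gamma A\to A$ is an equivalence.
\item If $\Bbbk$ is truncated, then $\MC_A(R)\simeq\Map(\DD R,A)$ and $\ov{\Gamma A}\simeq\colim_{V\in\cP_{/\ov A}}V$.
\end{enumerate}
\end{theorem}

The canonical map in Theorem \ref{C} is the one induced by $\Gamma A\to A$ through (1). Parts (1) and (2) together are Theorem \ref{B}. We prove the theorem using the results of the next two subsections.

\begin{proof}
For (1), Proposition \ref{affine} and siftedness give
\[
\int_{M_\ast^\neg}\MC_A\simeq\limit_F\int_{M_\ast^\neg}\DD F\simeq\limit_F\Bigl(\int_{M_\ast}F\Bigr)^\vee\simeq\Bigl(\int_{M_\ast}\Gamma A\Bigr)^\vee~.
\]

For (2), the local system which corepresents the stalk at $b$ has stalks $\sC_\ast(\Omega B;\Bbbk)$, so it lies in $\cP$. Applying Lemma \ref{dense} to it gives $\colim_F\ov F_b\simeq\ov A_b$.

For (3), Proposition \ref{bidual} gives
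\[
\MC_A(R)\simeq\colim_F\Map(\DD F,R)\simeq\colim_F\Map(\DD R,F)\simeq\Map(\DD R,A)~,
\]
where the last step holds because $\DD R$ lies in $\Cell$.

Finally, let $y$ be the restricted Yoneda functor from local systems to $\mathsf{Ind}(\cP)$, and let $\rho$ be its left adjoint. Then $\rho yW=\colim_{V\in\cP_{/W}}V$. Lemma \ref{dense} says that $y\ov A\simeq\colim_Fy\ov F$, and Lemma \ref{tame} says that $\rho y\ov F\simeq\ov F$. Hence $\rho y\ov A\simeq\ov{\Gamma A}$.
\end{proof}

\begin{remark}
The first assertion of (3) rests on biduality, which fails over the sphere. For $n=1$, the cell algebra $\FF(\Sph^{-1})=\bigoplus_{i\geq0}\Sph^{-i}$ has double dual $\prod_{i\geq0}\Sph^{-i}$. This is the reason for the form of Definition \ref{def.MC}.
\end{remark}

\subsection{Support for Theorem \ref{moduli} (the affine case)}

\begin{prop}\label{affine}
Let $F\in\Cell$ and $R=\DD F$. The universal pairing induces an equivalence
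\[
\int_{M_\ast^\neg}R\xrightarrow{~\simeq~}\Bigl(\int_{M_\ast}F\Bigr)^\vee~.
\]
If $\Bbbk$ is truncated, the adjoint map $\int_{M_\ast}F\to(\int_{M_\ast^\neg}R)^\vee$ is also an equivalence.
\end{prop}

\begin{proof}
Choose a cell filtration $F_\bullet$ and put $C=\bBar F_\bullet$. By (\ref{grfree}) and (B2), the stalks of $\gr\,\ov C$ are $\bigoplus_j\Sigma^n(V_j)_b(w_j)$. So $|C|=\bBar F$ has perfect stalks and equals $R^\vee$. Moreover, each $(\ov C_{b_1}\ot\cdots\ot\ov C_{b_i})_w$ is perfect with connective dual.

Apply Lemma \ref{card} to $M_\ast^\neg$, and put $c_i=\min_{j>i}c(j)$. Let $X_{i,w}$ be the fiber of $(\int^{M_\ast^\neg}C)_w\to(\tau_iC)_w$. It is a finite extension of the layers of cardinality $j$, for $i<j\leq w$. So it is perfect with $c_i$-connective dual.

By Theorem \ref{filtered}, taking the colimit over $w$ gives a fiber sequence
\[
X_i\longrightarrow\int_{M_\ast}F\longrightarrow\tau_i|C|\simeq(\tau^iR)^\vee~,\qquad X_i=\colim_wX_{i,w}~.
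\]
By (\ref{nat}), the second map is the one induced by the pairing. The module $\tau^iR$ is perfect, so dualizing gives a cofiber sequence
\[
\tau^iR\longrightarrow\Bigl(\int_{M_\ast}F\Bigr)^\vee\longrightarrow X_i^\vee~.
\]
The last term is a sequential limit of $c_i$-connective modules, so it is $(c_i-1)$-connective. Since $c_i\to\infty$, the colimit over $i$ proves the first assertion.

If $\pi_q\Bbbk=0$ for $q>d$, then $X_{i,w}$, and hence $X_i$, has homotopy in degrees at most $d-c_i$. So $\limit_iX_i=0$, which proves the second assertion.
\end{proof}

Call a local system $W$ \emph{tame} if it is the colimit of a sequence $W_w$ in $\cP$ such that the top nonzero degree of $W/W_w$ tends to $-\infty$.

\begin{lemma}\label{tame}
If $W$ is tame, then $\colim_w\hom(V,W_w)\simeq\hom(V,W)$ for all $V\in\cP$, and $\rho yW\simeq W$. If $\Bbbk$ is truncated and $F\in\Cell$, then any cell filtration exhibits $\ov F$ as tame.
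\end{lemma}

\begin{proof}
The stalks of $V$ are uniformly bounded below. So the top nonzero degree of $\hom(V,W/W_w)$ tends to $-\infty$, which gives the first claim. That claim says $yW\simeq\colim_wyW_w$, and applying $\rho$ gives the second.

For the last claim, suppose $\pi_q\Bbbk=0$ for $q>d$, and put $V=\bigoplus_jV_j$. By (\ref{grfree}), the stalks of $\gr\,\ov F_\bullet$ are the sums over $i\geq1$ of $\conf_i(\RR^n)_+\ot_{\Sigma_i}V_b^{\ot i}$. The space $\conf_i(\RR^n)$ is equivalent to a finite free $\Sigma_i$-complex of dimension $(n-1)(i-1)$ \cite{BZ}. So the $i$th summand is perfect, with homotopy in degrees at most
\[
d-ni+(n-1)(i-1)\leq d-i~.
\]
Its weights lie between $i$ and $i\max_jw_j$. The claim follows.
\end{proof}

\begin{prop}\label{bidual}
If $\Bbbk$ is truncated, then $F\to\DD\DD F$ is an equivalence for $F\in\Cell$, and $\DD\colon\Cell^{\op}\to\Artin$ is an equivalence.
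\end{prop}

\begin{proof}
Put $R=\DD F$. Let $M$ be the closed disk, framed at $b$, with $\partial_\sL=\emptyset$. By the naturality and symmetry of \S\ref{sec.pair}, the second equivalence of Proposition \ref{affine} factors as
\[
F_b\longrightarrow(\DD R)_b=(\bBar R)_b^\vee\xrightarrow{~\delta_R^\vee~}\Bigl(\int_{M_\ast^\neg}R\Bigr)^\vee~.
\]
Here $\delta_R\colon\int_{M_\ast^\neg}R\to\int^{M_\ast}\bBar R=(\bBar R)_b$ is the duality map of the reversed cobordism. Evaluation at $b$ commutes with $|-|$, so $\delta_R$ is an equivalence by Theorem \ref{filtered}. Hence $F\simeq\DD\DD F$. By (B3), $\DD$ is fully faithful on $\Cell$.

It follows that any map $\DD F\to\Bbbk\oplus P[1]$, with $P\in\cP$ connective, is dual to a map $\FF(V[-1])\to F$ with $V$ a cell. By Lemma \ref{tame}, the map $V[-1]\to\ov F$ factors through a finite stage of a cell filtration. Attaching $V$ along it gives a cell algebra whose dual is $\DD F\times_{\Bbbk\oplus P[1]}\Bbbk$. So $\DD$ is essentially surjective.
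\end{proof}

\subsection{Support for Theorem \ref{moduli} (resolution by cell algebras)}

\begin{lemma}\label{dense}
For every algebra $A$ and every $V\in\cP$, the canonical map
\[
\colim_{F\in\Cell_{/A}}\hom(V,\ov F)\longrightarrow\hom(V,\ov A)
\]
is an equivalence of spectra.
\end{lemma}

\begin{proof}
For all large $m$, the object $V[-m]$ is a cell, so $\FF(V[-m])$ lies in $\Cell$. The presheaf $\Map(-,A)$ on $\Cell$ is the colimit of the representables over it. Evaluating at $\FF(V[-m])$ gives an equivalence of spaces
\[
\colim_F\Omega^\infty\Sigma^m\hom(V,\ov F)\simeq\Omega^\infty\Sigma^m\hom(V,\ov A)~.
\]
The indexing category is weakly contractible, so this is also a colimit of pointed spaces. Apply $\Sigma^{-m}\Sigma^\infty$ and take the colimit over $m$. The result follows from the natural equivalence $E\simeq\colim_m\Sigma^{-m}\Sigma^\infty\Omega^\infty\Sigma^mE$ for spectra $E$.
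\end{proof}

\section{Topological disk algebras over a field}

Now let $\Bbbk$ be a field and let $B$ be connected. Local systems on $B$ are modules over $\sC_\ast(\Omega B;\Bbbk)$. The homology $H=\sH_\ast(\Omega B;\Bbbk)$ is a cocommutative graded Hopf algebra.

\subsection{Algebras with no Maurer--Cartan elements}

The first assertion below is a graded form of a theorem of Sweedler \cite{Sw}. We include the argument.

\begin{lemma}\label{hopf}
If $H$ is infinite-dimensional, it has no nonzero finite-dimensional graded left ideal. In that case there is a local system $W\neq0$ with $\hom(V,W)=0$ for all $V\in\cP$.
\end{lemma}

\begin{proof}
We suppress Koszul signs. Let $I\neq0$ be such an ideal, and let $J$ be the span of the elements $(\mathrm{id}\ot f)\Delta x$ for $x\in I$ and $f\in H^\vee$. Then $J$ is finite-dimensional, and $\Delta J\subset J\ot H$. With $S$ the antipode, cocommutativity gives
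\[
\sum ax_{(1)}\ot x_{(2)}=\sum\bigl(1\ot S(a_{(2)})\bigr)\,\Delta(a_{(1)}x)\qquad(a\in H)~.
\]
So $J$ is a left ideal. Choosing $x$ and $f$ with $f(x)=1$ gives $z\in J$ with $\varepsilon(z)=1$. Then $1=\sum S(z_{(2)})z_{(1)}$ lies in $J$. So $H=J$ is finite-dimensional.

For the second assertion, let $E$ be the injective hull of $H$ among graded left $H$-modules. A nonzero submodule of $E$ meets $H$ nontrivially, so $E$ has no nonzero finite-dimensional submodule. By Brown representability, there is a local system $W$ with $\pi_0\hom(X,W)\cong\mathrm{Hom}_H(\pi_\ast X_b,E)$ for all $X$. Then $\pi_\ast W_b\cong E\neq0$, and $\hom(V,W)=0$ for $V\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(1)} and {\rm(2)}]
By Theorem \ref{moduli}(1), the canonical map is dual to $\int_{M_\ast}\Gamma A\to\int_{M_\ast}A$. Linear duality over a field is conservative. Taking $M$ to be a disk, we see that the map is an equivalence for all $M$ exactly when $\Gamma A\to A$ is one. The criterion in (1) now follows from Theorem \ref{moduli}(3). If the homology of $A$ is bounded above and degreewise finite-dimensional, the truncations $\tau_{\geq-w}\ov A$ exhibit $\ov A$ as tame. So the criterion holds, by Lemma \ref{tame}.

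If $H$ is finite-dimensional, Theorem \ref{B} applies. Otherwise take $W$ as in Lemma \ref{hopf}, and let $A=\Bbbk\oplus W$ be the square-zero algebra. By induction on cells, $\Map(F,A)$ is contractible for every $F\in\Cell$. So $\MC_A\simeq\Spf\Bbbk$, and the right side of (\ref{PK}) is $\Bbbk$ for every $M$.

Give the torus $T^n$ the $B$-framing induced by its parallelization and a point $b\in B$. Grading $A$ with $W$ in weight $1$ shows that $\int_{T^n}A$ has $\Bbbk\oplus(\sC_\ast(T^n;\Bbbk)\ot W_b)$ as a summand. So its dual is not equivalent to $\Bbbk$.
\end{proof}

\begin{remark}
The failure comes from requiring the Artin algebras to be defined over all of $B$. Applying Theorem \ref{moduli} to each stalk, with $B$ a point, gives $A_b\simeq\colim_{\Spf R\to\MC_{A_b}}\DD R$. Since $\bB$ preserves sifted colimits,
\[
\bB A_b\simeq\colim_{\Spf R\to\MC_{A_b}}\bB\DD R~,
\]
and $\bB\DD R$ is a filtration of the coalgebra $R^\vee$. Thus $\bB A$ is a filtered coalgebra of distributions on the family of framed moduli functors $\MC_{A_b}$. Theorem \ref{A} computes $\int_{M_\ast}A$ from this family, for every $B$.
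\end{remark}

\subsection{Homeomorphisms of Euclidean space}

\begin{proof}[Proof of Theorem \ref{C}{\rm(3)}]
By part (2), we must decide whether $\sH_\ast(\Top(n);\Bbbk)$ is finite-dimensional. For $n\leq3$ it is, because $\mathsf O(n)\to\Top(n)$ is an equivalence; the case $n=3$ is due to Hatcher \cite{Ha}.

Let $n\geq6$. Krannich \& Kupers \cite{KK}, extending work of Weiss and of Galatius \& Randal-Williams \cite{GRW}, prove that for each $k\geq1$ there is an $\RR^n$-bundle over $S^{4k}$ whose rational Pontryagin class $p_k$ is nonzero. The stable classifying space $\mathsf B\Top$ has finite type, so a nonzero multiple of $p_k$ lifts to an integral class. Its cohomology suspension defines a homomorphism $\sH_{4k-1}(\Top(n);\ZZ)\to\ZZ$, which is nonzero on the clutching map of that bundle. So this homology group has a summand $\ZZ$. Hence $\sH_{4k-1}(\Top(n);\Bbbk)\neq0$ for every $k$ and every field.

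For $n=5$, Watanabe \cite{Wa} proves that $\mathsf{BDiff}_\partial(D^5)$ has nonzero rational homotopy in infinitely many degrees. By Morlet's equivalence $\mathsf{BDiff}_\partial(D^5)\simeq\Omega^5_0(\Top(5)/\mathsf O(5))$, so does $\Top(5)$; see \cite{KS}. The rational Hurewicz map of a topological group is injective, so $\sH_\ast(\Top(5);\QQ)$ is infinite-dimensional.

For $n=4$, Lin \& Xie \cite{LX} prove that $\Top(4)$ is not rationally equivalent to a finite-dimensional complex. A topological group with finite-dimensional rational homology is rationally a finite union of finite products of odd spheres. So $\sH_\ast(\Top(4);\QQ)$ is infinite-dimensional.
\end{proof}

\end{document}
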